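\documentclass{amsart}
\usepackage{enumerate, amssymb, amsmath}

\def\N{\mathbb N}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\wk{\operatorname{wk}}
\def\wck{\operatorname{wck}}
\def\ca{\operatorname{ca}}
\def\uc{\operatorname{uc}}
\def\re{\operatorname{Re}}
\def\LL{\mathcal L}
\def\Sc{\mathcal S}
\def\q#1{(#1$_q$)}
\def\qos#1{(#1$_q$)$_\omega^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Sharp quantification of Pe\l czy\'nski's property (V)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pe\l czy\'nski's property (V) of a Banach space means that all unconditionally
converging operators defined on it are weakly compact. Kruli\v sov\'a
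quantified it for $C_0(\Omega)$ by the inequality $\omega(T^*)\le\pi\uc(T)$. We
prove that every Banach space whose third dual is L-embedded has the property
(V), in the exact form $\wk(T^*)=\uc(T)$. We then obtain the identity
$\omega(T^*)=\uc(T)$ for real and complex $L^1$~preduals, $C^*$-algebras,
$JB^*$-triples, the disc algebra, $H^\infty$, finite subdiagonal algebras and
nest algebras. The dual spaces among these are $1$-Grothendieck. Finally, we
show that the third dual cannot be replaced by the first one, and we answer two
questions of Kruli\v sov\'a.
\end{abstract}

\maketitle

\section{Introduction}

An operator between Banach spaces is \emph{unconditionally converging} if it
carries weakly unconditionally Cauchy (wuC) series to unconditionally
convergent ones. If all such operators defined on $X$ are weakly compact, then
$X$ has \emph{Pe\l czy\'nski's property (V)}. This is the case for $C(K)$
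spaces (Pe\l czy\'nski \cite{pel}), real $L^1$~preduals (Johnson and Zippin
\cite{jz}), the disc algebra (Kislyakov \cite{kis}, Delbaen \cite{del}),
$H^\infty$ (Bourgain \cite{b1}), $C^*$-algebras (Pfitzner \cite{pf94}),
$JB^*$-triples (Chu and Mellon \cite{cm}) and, by a recent result of Li, Luo,
Wu and Zhou \cite{llwz}, for $\ell^\infty(E)$ with $E$ superreflexive.

Kruli\v sov\'a \cite{kr} introduced a number $\uc(T)$ which vanishes exactly
for unconditionally converging $T$, and compared it with the de Blasi measure
of weak non-compactness $\omega$. Her main theorem \cite[Theorem 4.1]{kr} says
that operators on $C_0(\Omega)$ satisfy
$$\omega(T^*)\le C\cdot\uc(T)$$
with $C=\pi$, or $C=2$ for real scalars. For real $L^1$~preduals she obtained
$C=16$. Her later paper \cite{kr2}, combined with a theorem of Hamhalter,
Kalenda, Peralta and Pfitzner \cite{hkpp}, gives $C=\pi$ for all $C^*$-algebras
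and $C=1$ for their selfadjoint parts, hence for real $C_0(\Omega)$. The value
$C=1$ for $c_0$ appears in \cite{lcc}.

Our purpose is to find the optimal constant and a geometric condition that
produces it. Pfitzner \cite{pf93} proved that L-embedded spaces have the
property (V$^*$). Thus, if $X^*$ is L-embedded, weak non-compactness in $X^*$
is detected by wuC series in $X^{**}$. We show that if $X^{***}$ is L-embedded,
then the series can be found in $X$ itself, with no loss in the constant. This
leads to the identity
$$\omega(T^*)=\uc(T)$$
for operators on real or complex $L^1$~preduals, $C^*$-algebras,
$JB^*$-triples, the disc algebra, $H^\infty$, finite subdiagonal algebras and
nest algebras. The proof uses none of the results on the property (V) quoted
above. For the last two classes we know of no earlier proof even of the
qualitative property (V). The closest work is that of Ueda \cite{u1,u2}, who
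showed that preduals of finite and semifinite subdiagonal algebras are
L-embedded.

Section \ref{prelim} fixes the notation. The general theorem (Theorem
\ref{main}) is proved in Section \ref{third} and applied to concrete spaces in
Section \ref{concrete} (Theorem \ref{spaces}). In Section \ref{groth} we deduce
that von Neumann algebras and $H^\infty$, among others, are $1$-Grothendieck.
Section \ref{examples} shows the limits of the general theorem and answers both
questions posed in \cite{kr}.

Banach spaces are real or complex, and operator algebras are complex. We write
$B_X$ and $U_X$ for the closed and the open unit ball of $X$, and we identify
each space with its canonical image in its bidual.

\section{The quantities involved}\label{prelim}

\subsection{Measures of weak non-compactness}

Let $K$ be a bounded subset of a Banach space $Y$. Then $\omega(K)$ is the
infimum of $\sup_{\phi\in K}\dist(\phi,W)$ over nonempty weakly compact
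$W\subset Y$, and $\wk(K)$ is the supremum of $\dist(\Phi,Y)$ over $\Phi$ in
the weak$^*$ closure $\overline K^{w^*}\subset Y^{**}$. The number $\wck(K)$ is
the supremum, over sequences in $K$, of the distance between $Y$ and the set of
weak$^*$ cluster points of the sequence in $Y^{**}$. Finally,
$$\gamma(K)=\sup\big|\lim_n\lim_m w_m(\phi_n)-\lim_m\lim_n w_m(\phi_n)\big|,$$
where $\phi_n\in K$ and $w_m\in B_{Y^*}$ are such that the limits exist. For an
operator these quantities refer to the image of the closed unit ball. By
\cite[Theorems 2.3 and 3.1]{ac},
\begin{equation}\label{known}
\tfrac12\gamma(K)\le\wck(K)\le\wk(K)\le\omega(K)
\qquad\text{and}\qquad\gamma(T)\le\gamma(T^*).
\end{equation}

\subsection{Quantitative versions of the property (V)}

Call a finite or infinite sequence $(x_n)$ in $X$ \emph{admissible} if
$\sum_n|\phi(x_n)|\le1$ for all $\phi\in B_{X^*}$. Equivalently, all finite
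sums $\sum t_nx_n$ with $|t_n|\le1$ lie in $B_X$. Put
$\ca((y_n))=\inf_n\sup_{k,l\ge n}\|y_k-y_l\|$. For an operator
$T\colon X\to Y$ and a bounded set $K\subset X^*$ let, as in \cite{kr},
$$\uc(T)=\sup\ca\Big(\Big(\sum_{i\le n}Tx_i\Big)_n\Big),\qquad
\eta(K)=\sup\,\limsup_n\,\sup_{\phi\in K}|\phi(x_n)|,$$
the outer suprema being over infinite admissible sequences in $X$. These
sequences are weakly null, so $\eta$ is translation invariant. Summing an
admissible sequence over disjoint blocks gives an admissible sequence. Hence
$\uc(T)=\sup\limsup_n\|Tx_n\|$, that is,
\begin{equation}\label{uc-eta}
\uc(T)=\eta(T^*(B_{Y^*})).
\end{equation}

The properties \q{V} and \qos{V} of $X$ require a constant $C$ such that
$\gamma(T)\le C\uc(T)$, respectively $\omega(T^*)\le C\uc(T)$, for all
operators $T$ on $X$. They are equivalent to estimates $\gamma\le C'\eta$,
respectively $\omega\le C'\eta$, on bounded subsets of $X^*$. The property (V)
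holds if and only if every bounded $K\subset X^*$ with $\eta(K)=0$ is
relatively weakly compact. See \cite[Propositions 3.1, 3.2 and 3.4]{kr}.

We need Rosenthal's lemma \cite[Lemma I.4.1]{du}: if $(\mu_n)$ is a uniformly
bounded sequence of finitely additive scalar measures on the power set of $\N$
and $\eps>0$, then some infinite $A\subset\N$ satisfies
$|\mu_n|(A\setminus\{n\})<\eps$ for all $n\in A$.

\begin{lemma}\label{diag}
Let $K\subset Y$ be bounded, let $(x_n)$ be admissible in $Y^*$, and let
$0<\eps<c<\limsup_n\sup_{\phi\in K}|x_n(\phi)|$. After passing to a subsequence
of $(x_n)$ and multiplying its terms by unimodular scalars, we can find
$\phi_n\in K$ with
$$x_n(\phi_n)>c,\qquad\sum_{j\ne n}|x_j(\phi_n)|<\eps\qquad(n\in\N).$$
Moreover, $\gamma(K)\ge2c$.
\end{lemma}

\begin{proof}
The first inequality can clearly be arranged. For the second apply Rosenthal's
lemma to $\mu_n(A)=\sum_{j\in A}|x_j(\phi_n)|$. The weak$^*$ sums
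$w_m=\sum_{j\le m}x_j-\sum_{j>m}x_j$ belong to $B_{Y^*}$. We have
$\re w_m(\phi_n)>c-\eps$ for $n\le m$ and $\re w_m(\phi_n)<-(c-\eps)$ for
$n>m$. Passing to subsequences along which the iterated limits exist, we get
$\gamma(K)\ge2(c-\eps)$, and $\eps$ is arbitrary.
\end{proof}

So for every Banach space $X$ and every bounded $K\subset X^*$
\begin{equation}\label{chain}
\eta(K)\le\tfrac12\gamma(K)\le\wck(K)\le\wk(K)\le\omega(K).
\end{equation}
In particular, $\uc(T)\le\omega(T^*)$ for every operator $T$.

\subsection{L-embedded spaces}

A Banach space $Y$ is \emph{L-embedded} if there is a projection $P$ of
$Y^{**}$ onto $Y$, called the L-projection, with
$\|\Phi\|=\|P\Phi\|+\|\Phi-P\Phi\|$ for all $\Phi\in Y^{**}$. Reflexive spaces
and $L^1$ spaces are L-embedded. The property passes to $1$-complemented
subspaces and to $\ell^1$-sums, and a complex space has it if and only if the
underlying real space does. See \cite[Sections III.1 and IV.1]{hww}.

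\section{Spaces with an L-embedded third dual}\label{third}

\begin{theorem}\label{main}
Let $X$ be a Banach space such that $X^{***}$ is L-embedded. Then
$$\eta(K)=\tfrac12\gamma(K)=\wck(K)=\wk(K)$$
for every bounded $K\subset X^*$. Consequently, $X$ has the properties (V) and
\q{V}, and every operator $T$ on $X$ satisfies
$$\wk(T^*)=\uc(T)\qquad\text{and}\qquad\gamma(T)\le\gamma(T^*)=2\uc(T).$$
\end{theorem}

Let $X$ be as in the theorem. The restriction map $R\colon X^{***}\to X^*$ is a
contractive projection, so $X^*$ is L-embedded too. Let
$P\colon X^{***}\to X^*$ and $Q\colon X^{(5)}\to X^{***}$ be the L-projections,
where $X^{(5)}=(X^{***})^{**}$. The operator
$$\Lambda=(I-P)R^{**}\colon X^{(5)}\to X^{***}$$
vanishes on $X^{***}$, because $R^{**}$ extends $R$. For $x\in B_X$ and
$\Theta$ in $X^{***}$ or $X^{(5)}$ put
$$d_x(\Theta)=\|\Theta\|-\re\Theta(x)\ge(1-\|x\|)\|\Theta\|\ge0.$$
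This function is additive on the decompositions given by $P$ and by $Q$. It is
not increased by $R^{**}$, since $\|R\|\le1$ and $(R^{**}\Theta)(x)=\Theta(x)$.
Therefore, for $\Theta\in X^{(5)}$,
\begin{equation}\label{split}
d_x(\Theta)=d_x(Q\Theta)+d_x(\Theta-Q\Theta)
\ge d_x(Q\Theta)+d_x(\Lambda(\Theta-Q\Theta))
=d_x(Q\Theta)+d_x(\Lambda\Theta).
\end{equation}

We shall construct a wuC series term by term. The next lemma says that a new
term can always be chosen so as to leave room for the following one.

\begin{lemma}\label{step}
Let $\Phi\in X^{***}$ satisfy $P\Phi=0$, let $c\in\mathbb R$, and let $D$ be a
finite set of scalars containing $0$ and $1$. Call a nonempty finite set
$F\subset X$ \emph{extendable} if there is $w\in X^{**}$ with
$$F+Dw\subset U_{X^{**}}\qquad\text{and}\qquad\re\Phi(w)>c.$$
Let $F$ be extendable and let $K\subset X^*$ be a bounded set with
$\Phi\in\overline K^{w^*}$. Then there are $y\in X$ and $\phi\in K$ such that
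$\re\phi(y)>c$ and $F+Dy$ is extendable.
\end{lemma}

\begin{proof}
Suppose not. Enumerate $F\times D\times D$ as $(x_i,s_i,t_i)$, $i=1,\dots,N$,
and note that $\|x_i\|<1$. Fix $\phi\in K$. By our assumption the real affine
subspace
$$\Big\{\big((x_i+s_iy+t_iv)_{i\le N},\ \re\phi(y),\ \re\Phi(v)\big):\
y\in X,\ v\in X^{**}\Big\}$$
of $(X^{**})^N\times\mathbb R^2$ misses the open convex set
$O=(U_{X^{**}})^N\times(c,\infty)^2$. The Hahn--Banach theorem gives a nonzero
functional
$$f\big((z_i),a,b\big)=\re\sum_i\Psi_i(z_i)-\lambda a-\mu b,
\qquad\Psi_i\in X^{***},\quad\lambda,\mu\in\mathbb R,$$
which is constant on the affine subspace, with value at least $\sup_Of$. This
means that $\lambda,\mu\ge0$ and
$$\sum_is_iR\Psi_i=\lambda\phi,\qquad\sum_it_i\Psi_i=\mu\Phi,\qquad
\sum_id_{x_i}(\Psi_i)\le(\lambda+\mu)c.$$
If $\lambda+\mu=0$, the last inequality forces $f=0$. So we may assume that
$\lambda+\mu=1$. Then $\|\Psi_i\|\le c/(1-\|x_i\|)$, a bound independent of
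$\phi$.

Now let $\phi$ run through a net in $K$ which converges weak$^*$ to $\Phi$.
Along a subnet the corresponding $\Psi_i$ converge weak$^*$ in $X^{(5)}$ to
some $\Theta_i$, and the two coefficients converge to numbers which we again
call $\lambda,\mu$. Since $R^{**}$ is weak$^*$ continuous and $d_x$ is weak$^*$
lower semicontinuous,
$$\sum_is_iR^{**}\Theta_i=\lambda\Phi,\qquad\sum_it_i\Theta_i=\mu\Phi,\qquad
\sum_id_{x_i}(\Theta_i)\le c.$$
Apply $I-P$ to the first equality and $Q$ to the second one, and add the
results. We get
$$\Phi=\sum_i(s_i\Lambda\Theta_i+t_iQ\Theta_i).$$
Let $w$ witness that $F$ is extendable. For $t\in D$ and $\Psi\in X^{***}$ we
have $\re\Psi(tw)\le d_{x_i}(\Psi)$, because $\|x_i+tw\|<1$. Hence, by
\eqref{split},
$$c<\re\Phi(w)\le\sum_i\big(d_{x_i}(\Lambda\Theta_i)+d_{x_i}(Q\Theta_i)\big)
\le\sum_id_{x_i}(\Theta_i)\le c,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
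By \eqref{known}, \eqref{uc-eta} and \eqref{chain} it suffices to show that
$\|\Phi-P\Phi\|\le\eta(K)$ for each $\Phi\in\overline K^{w^*}$. Translating
$K$, we may assume that $P\Phi=0$. Let $c<\|\Phi\|$ and $0<r<1$. Choose a
finite set $D\supset\{0,1\}$ of scalars of modulus at most $1$ whose convex
hull contains all scalars of modulus at most $r$. The set $\{0\}$ is
extendable. Repeated use of Lemma \ref{step} yields $y_n\in X$ and
$\phi_n\in K$ such that
$$\re\phi_n(y_n)>c,\qquad Dy_1+\dots+Dy_n\subset U_X\qquad(n\in\N).$$
By convexity $(ry_n)$ is admissible, so $\eta(K)\ge rc$. Let $r\to1$ and
$c\to\|\Phi\|$.
\end{proof}

\section{The sharp version of Pe\l czy\'nski's theorem and its generalizations}
\label{concrete}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
Let $A$ be a weak$^*$ closed unital subalgebra and put
$A^\dagger=\{a^*:a\in A\}$. Following Arveson \cite{arv}, $A$ is a \emph{finite
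subdiagonal algebra} if $A+A^\dagger$ is weak$^*$ dense in $M$ and the
$\tau$-preserving conditional expectation $E$ onto $A\cap A^\dagger$ is
multiplicative on $A$. Examples are $H^\infty\subset L^\infty(\mathbb T)$ and
the algebras of block upper triangular matrices. A \emph{nest algebra} consists
of all operators on a Hilbert space which leave invariant each member of a
given chain of closed subspaces.

\begin{theorem}\label{spaces}
Let $X$ be one of the following spaces:
\begin{enumerate}[(i)]
\item a space whose bidual is real-linearly isometric to a $1$-complemented
real subspace of a $JB^*$-triple; in particular, a real or complex
$C_0(\Omega)$ or $L^1$~predual, a $C^*$-algebra, or a $JB^*$-triple;
\item a finite subdiagonal algebra, in particular $H^\infty$;
\item a nest algebra;
\item the disc algebra.
\end{enumerate}
Then $X^{***}$ is L-embedded and $\omega(K)=\eta(K)$ for all bounded
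$K\subset X^*$. Hence every operator $T$ from $X$ to a Banach space satisfies
$$\omega(T^*)=\uc(T).$$
\end{theorem}

\begin{remark}
The constant in the accompanying estimate $\gamma(T)\le2\uc(T)$ is also
optimal. The identity on the space of convergent sequences has $\uc=1$ and
$\gamma=2$.
\end{remark}

Denote by $\LL$ the class of L-embedded spaces in which $\omega=\wk$. These two
measures are unchanged when computed in the underlying real space, or in a
$1$-complemented subspace containing the set. So $\LL$ is stable under passing
to $1$-complemented real subspaces. If $X^{***}\in\LL$, then $X^*\in\LL$, and
Theorem \ref{main} gives $\omega=\wk=\eta$ in $X^*$. It is therefore enough to
prove in each case that $X^{***}\in\LL$.

\begin{proof}[Proof of Theorem \ref{spaces}\,(i)]
The bidual of a $JB^*$-triple $Z$ is a $JBW^*$-triple. The predual of a
$JBW^*$-triple is L-embedded \cite{bt} and satisfies $\omega=\wk$
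\cite[Theorem 4.1]{hkpp}. Thus $Z^*\in\LL$. If $X^{**}$ is $1$-complemented in
$Z$, then $X^{***}$ is isometric to a $1$-complemented real subspace of $Z^*$.
As for the particular cases, $C^*$-algebras are $JB^*$-triples, and the bidual
of an $L^1$~predual is a commutative $C^*$-algebra or the selfadjoint part of
one.
\end{proof}

The other cases occupy the rest of this section.

\subsection{Algebras with the cut-off property}

Here $M$ is any von Neumann algebra, and $A\subset M$ is a weak$^*$ closed
subalgebra containing $1$, with predual $A_*=M_*/A_\perp$. The strong$^*$
topology is given by the seminorms $\|x\|_\varphi=\varphi(x^*x+xx^*)^{1/2}$,
$\varphi\in M_*^+$. By the Cauchy--Schwarz inequality, for bounded nets
\begin{equation}\label{limits}
b_\alpha\to b\text{ strong}^*,\ \ g_\alpha\to g\text{ weak}^*
\quad\Longrightarrow\quad
g_\alpha b_\alpha\to gb,\ \ b_\alpha g_\alpha\to bg\text{ weak}^*.
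\end{equation}
We write $\re g=(g+g^*)/2$. Every contraction $g$ satisfies
\begin{equation}\label{contr}
(1-g)^*(1-g)\le2\re(1-g),\qquad(1-g)(1-g)^*\le2\re(1-g).
\end{equation}
The following notion is modelled on the constructions in \cite{b1,b2}.

\begin{definition}
We say that $A\subset M$ has the \emph{cut-off property} if for every $\eps>0$
there is $N(\eps)$ such that, whenever $N\ge N(\eps)$ and
$b_1,\dots,b_N\in M^+$ satisfy $\sum b_n\le1$, there are
$g_1,\dots,g_N\in B_A$ with
$$\|g_nb_n\|\le\eps,\qquad\|b_ng_n\|\le\eps,\qquad
\frac1N\sum_{n=1}^N\re(1-g_n)\le\eps.$$
\end{definition}

\begin{lemma}\label{bidual}
If $A\subset M$ has the cut-off property, then so does $A^{**}\subset M^{**}$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_N\in(M^{**})^+$ with $\sum b_n\le1$ and $N\ge N(\eps)$. By
Kaplansky's density theorem the column $(b_n^{1/2})$ is a strong$^*$ limit of
contractive columns $(c_{n,\alpha})$ over $M$. Choose $g_{n,\alpha}\in B_A$ for
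the elements $b_{n,\alpha}=c_{n,\alpha}^*c_{n,\alpha}$. Pass to a subnet along
which they converge weak$^*$ in $A^{**}$, and use \eqref{limits}.
\end{proof}

\begin{lemma}\label{net}
Let $A\subset M$ have the cut-off property, and let $(b_\alpha)$ be a
strong$^*$ null net of positive contractions in $M$. For each $\eps>0$ and each
strong$^*$ neighbourhood $V$ of $1$ there are $\alpha$ and $g\in B_A\cap V$
with $\|gb_\alpha\|\le\eps$ and $\|b_\alpha g\|\le\eps$.
\end{lemma}

\begin{proof}
By \eqref{contr}, after decreasing $\eps$ we can find a normal state $\varphi$
such that $V$ contains all contractions $g$ with $\re\varphi(1-g)\le\eps$. Let
$S$ be the set of positive contractions $b$ for which some $g\in B_A$ makes
each of $\|gb\|$, $\|bg\|$, $\re\varphi(1-g)$ at most $\eps$. By \eqref{limits}
and weak$^*$ compactness of $B_A$, the set $S$ is strong$^*$ closed.

Suppose that no $b_\alpha$ lies in $S$. We claim that for each $N$ there are
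$c_1,\dots,c_N\in M^+\setminus S$ with $\sum c_n\le1$. This is clear for $N=1$.
Given $c_1,\dots,c_N$, the elements $(1-b_\alpha)c_n(1-b_\alpha)$ tend
strong$^*$ to $c_n$, so they lie outside $S$ for large $\alpha$. Together with
$b_\alpha$ they form a family of $N+1$ elements as claimed. But for
$N\ge N(\eps)$ the cut-off property puts some $c_n$ in $S$, a contradiction.
\end{proof}

\begin{proposition}\label{predual}
If $A\subset M$ has the cut-off property, then $A_*\in\LL$.
\end{proposition}

\begin{proof}
We have $M^*=M_*\oplus_1M_s$, where $M_s$ is the space of singular functionals.
As in \cite{u1}, we show that $A^\perp$ splits accordingly. It will follow that
$A^*=M^*/A^\perp=A_*\oplus_1M_s/(M_s\cap A^\perp)$, so that $A_*$ is
L-embedded.

Let $\phi+\sigma\in A^\perp$ with $\phi$ normal and $\sigma$ singular. Write
$\sigma$ as a linear combination of positive singular functionals. Every
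nonzero projection dominates a nonzero projection annihilated by their sum
\cite[Theorem III.3.8]{tak}. A maximal orthogonal family of such projections
thus provides a net of projections $e_\alpha\downarrow0$ with
$\sigma(x)=\sigma(xe_\alpha)$ for all $x$. For $a,g\in B_A$ we get
$$|\phi(ag)|=|\sigma(age_\alpha)|\le\|\sigma\|\,\|ge_\alpha\|.$$
Lemma \ref{net} now yields $\phi(a)=0$, as required.

It remains to show that $\omega(K)\le\wk(K)$ for bounded $K\subset A_*$. Let
$0<c'<c<\omega(K)$. For $\varphi\in M_*^+$ the functionals on $A$ dominated by
$\|\cdot\|_\varphi$ are normal, so they form a weakly compact convex subset of
$A_*$. Some $\phi_\varphi\in K$ has distance greater than $c$ from this set. By
separation there is $x_\varphi\in B_A$ with
$$\re\phi_\varphi(x_\varphi)>c+\|x_\varphi\|_\varphi.$$
In particular $\|x_\varphi\|_\varphi$ is bounded independently of $\varphi$.
Hence the net $(x_\varphi)$, indexed by the directed set $M_*^+$, is strong$^*$
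null. Apply Lemma \ref{net} to
$b_\varphi=\frac12(x_\varphi^*x_\varphi+x_\varphi x_\varphi^*)$, noting that
$\|gx_\varphi^*\|^2\le2\|gb_\varphi\|$ and
$\|x_\varphi^*g\|^2\le2\|b_\varphi g\|$. For any $\eps>0$ and any strong$^*$
neighbourhood $V$ of $1$ we obtain $\phi\in K$, $x\in B_A$ and $g\in B_A\cap V$
with
$$\re\phi(x)>c,\qquad\|gx^*\|\le\eps,\qquad\|x^*g\|\le\eps.$$
If $y\in B_A$, $a=gyg$ and $|t|\le1$, then
$$\|a+tx\|^2\le\|a^*a+x^*x\|+2\eps
=\left\|\begin{pmatrix}aa^*&ax^*\\xa^*&xx^*\end{pmatrix}\right\|+2\eps
\le1+3\eps.$$

Suppose that $\phi_1,\dots,\phi_n\in K$ and an admissible tuple
$(y_1,\dots,y_n)$ in $A$ satisfy $\re\phi_j(y_j)>c'$ for all $j$; we start with
$n=0$. If $\eps$ and $V$ are small enough, the same holds for
$\phi_1,\dots,\phi_n,\phi$ and the admissible tuple
$$(1+3\eps)^{-1/2}(gy_1g,\dots,gy_ng,x).$$
Extend the successive tuples by zeros and take a cluster point in
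$(B_A,w^*)^{\N}$. It is an admissible sequence $(y_j)$ with
$\re\phi_j(y_j)\ge c'$ for all $j$. By Lemma \ref{diag} and \eqref{known},
$\wk(K)\ge c'$.
\end{proof}

\subsection{Subdiagonal algebras, nest algebras and the disc algebra}

Let now $A\subset(M,\tau)$ be a finite subdiagonal algebra. Then so is
$A^\dagger$. We use Arveson's factorization theorem (\cite{arv} together with
\cite{exel}): every positive invertible element of $M$ equals $k^*k$ for some
$k$ with $k,k^{-1}\in A$. It yields a noncommutative form of Havin's lemma
\cite{hav}.

\begin{lemma}\label{havin}
Let $0<\theta<1$. There is $C$, depending only on $\theta$, such that for each
projection $p\in M$ there are $g,h,k,k'\in B_A$ with the following properties:
\begin{enumerate}[(a)]
\item $\|gp\|\le\theta$ and $\|(1-h)p\|\le2\theta$;
\item $h^*h+k^*k=hh^*+k'k'^*=1$;
\item $\re\tau(1-g)$, $\tau(h^*h)$, $\re\tau(1-k)$ and $\re\tau(1-k')$ are at
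most $C\tau(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le b\le1-\delta$, where $\delta>0$, and write $1-b=k^*k$ with
$k,k^{-1}\in A$. Then $d=E(k)$ has the inverse $E(k^{-1})$. Multiplying $k$ on
the left by a unitary of $A\cap A^\dagger$, we may assume that $d\ge0$. Since
$2(1-t)\le t^{-2}-1$ for $t>0$ and $E$ is contractive on $L^2(\tau)$,
\begin{equation}\label{outer}
2\re\tau(1-k)=2\tau(1-d)\le\tau(d^{-2})-1\le\tau((1-b)^{-1})-1
\le\tau(b)/\delta.
\end{equation}

Taking $b=(1-\theta^2)p$ we obtain $g$. Put $r=1-\theta$ and
$$h=r(1-r^2g)^{-1}(1-g)=r-r(1-r^2)(1-r^2g)^{-1}g.$$
The function $r(1-z)/(1-r^2z)$ maps the closed unit disc onto the disc with
diameter $[0,2r/(1+r^2)]$. So $\|h\|\le2r/(1+r^2)<1$ by von Neumann's
inequality. The second formula for $h$ gives $\|(h-r)p\|\le\theta$, whence (a).
The first one and \eqref{contr} give $\tau(h^*h)\le2(1-r^2)^{-2}\re\tau(1-g)$.
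To get $k$, use \eqref{outer} with $b=h^*h$. To get $k'$, do the same in
$A^\dagger$ with $b=hh^*$ and take the adjoint.
\end{proof}

We have to replace $\tau$ by other normal states while keeping the constants.
For $H^\infty$, Bourgain \cite{b1,b2} achieved this with an analytic partition
of unity adapted to the level sets of the density. We follow that idea. The
spectral projections $f_j$ below are what compensates for the lack of
commutativity.

For a positive functional $\varphi$ on a unital $C^*$-algebra and a contraction
$x$ put $\Delta_\varphi(x)=(\re\varphi(1-x))^{1/2}$. The identity
$1-xy=(1-x)+(1-y)-(1-x)(1-y)$, the Cauchy--Schwarz inequality and \eqref{contr}
show that
\begin{equation}\label{subadd}
\Delta_\varphi(xy)\le\Delta_\varphi(x)+\Delta_\varphi(y).
\end{equation}

\begin{lemma}\label{weight}
Let $0<\theta<\frac12$. There is $C'$, depending only on $\theta$, with the
following property. For each positive invertible $w\in M$ with $\tau(w)=1$
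there is $W\in M^+$ with $\tau(W)\le C'$ such that every positive contraction
$b\in M$ admits $G\in B_A$ with
$$\|Gb\|\le4\theta,\qquad\re\tau(w(1-G))\le38\theta+C'\tau(Wb).$$
\end{lemma}

\begin{proof}
Take $C$ from Lemma \ref{havin}, an integer $m\ge1/\theta$, and
$\rho=\max\{4,4C/\theta\}$. The $m$ projections
$\sum_{j\in\mathbb Z}1_{[\rho^{l+jm},\rho^{l+jm+1})}(w)$, $0\le l<m$, add up to
$1$. So one of them, say $q$, satisfies $\tau(wq)\le\theta$. There is then a
geometric progression $\lambda_0,\dots,\lambda_J$ with ratio $\rho^m$ such that
the projections
$$p_j=1_{[\rho\lambda_{j-1},\lambda_j)}(w),\qquad j=1,\dots,J,$$
add up to $1-q$. Put $\varphi_j=\tau(wp_j\,\cdot\,)$, $v_j=\varphi_j(1)$ and
$\Delta_j=\Delta_{\varphi_j}$. Then
$$\sum_jv_j\le1,\qquad\varphi_j\le\lambda_j\tau,\qquad
\rho\lambda_{j-1}\tau(p_j)\le v_j.$$

Let $h_j,k_j,k_j'$ be given by Lemma \ref{havin} for $p_j$, and set
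$$a_j=h_jk_{j+1}\cdots k_J,\qquad a_j'=k_J'\cdots k_{j+1}'h_j,\qquad
W=\sum_j\lambda_ja_j^*a_j.$$
By (b) the sums $\sum a_j^*a_j$ and $\sum a_j'a_j'^*$ telescope and are at most
$1$. By (c), $\tau(W)\le C\sum\lambda_j\tau(p_j)\le C\rho^m$. Further,
$\Delta_j(h_j)^2\le2\theta v_j$ by (a), and for $i>j$
$$\Delta_j(k_i)^2\le C\lambda_j\tau(p_i)
\le\frac{C\lambda_j}{\rho\lambda_{i-1}}v_i\le\theta\,4^{j-i}v_i.$$
By \eqref{subadd} and the Cauchy--Schwarz inequality,
$\Delta_j(a_j)^2\le4\theta v_j+2\theta\sum_{i>j}2^{j-i}v_i$. The same holds for
$a_j'$, and hence
\begin{equation}\label{aj}
\sum_j\Delta_j(a_j)^2\le6\theta,\qquad\sum_j\Delta_j(a_j')^2\le6\theta.
\end{equation}

Now let $0\le b\le1$. Put $V=bWb$ and $f_j=1_{(\theta^2\lambda_j,\infty)}(V)$.
Summing geometric series in the functional calculus of $V$, we see that
\begin{equation}\label{spectral}
\sum_j\lambda_j^{-1}V(1-f_j)\le2\theta^2,\qquad
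\sum_j\lambda_jf_j\le2\theta^{-2}V.
\end{equation}
The range projection $r_j$ of $a_jbf_j$ satisfies $\tau(r_j)\le\tau(f_j)$.
Lemma \ref{havin} gives $g_j\in B_A$ with $\|g_jr_j\|\le\theta$ and
$\re\tau(1-g_j)\le C\tau(f_j)$. Define
$$G=\sum_ja_j'g_ja_j.$$
This is the product of a contractive row, a contractive diagonal matrix and a
contractive column, so $G\in B_A$.

The norm of $Gb$ is at most that of the column $(g_ja_jb)_j$. Since
$ba_j^*a_jb\le\lambda_j^{-1}V$, the column $(a_jb(1-f_j))_j$ has norm at most
$2\theta$ by \eqref{spectral}. Therefore $(a_jbf_j)_j$ has norm at most
$1+2\theta\le2$, and $(g_ja_jbf_j)_j=(g_jr_ja_jbf_j)_j$ has norm at most
$2\theta$. Thus $\|Gb\|\le4\theta$.

Fix $j$. Regard the row $(a_i')$ as the $j$-th row, and the column $(a_i)$ as
the $j$-th column, of $J\times J$ matrices whose other entries are zero.
Applying \eqref{subadd} to the functional $(x_{il})\mapsto\varphi_j(x_{jj})$ we
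get
$$\Delta_j(G)\le\Delta_j(a_j')+\Delta_j(g_j)+\Delta_j(a_j).$$
By \eqref{spectral},
$\sum_j\Delta_j(g_j)^2\le C\sum_j\lambda_j\tau(f_j)\le2C\theta^{-2}\tau(Wb)$.
Together with \eqref{aj} this gives
\[
\re\tau(w(1-G))\le2\tau(wq)+\sum_j\Delta_j(G)^2
\le38\theta+6C\theta^{-2}\tau(Wb).\qedhere
\]
\end{proof}

\begin{proposition}\label{subdiag}
Finite subdiagonal algebras have the cut-off property, with $N(\eps)$
independent of the algebra.
\end{proposition}

\begin{proof}
Let $\theta$ and $C'$ be as in Lemma \ref{weight}, let $N\ge C'^2/\theta$, and
let $b_1,\dots,b_N\in M^+$ satisfy $\sum b_n\le1$. The set
$$\mathcal C=\Big\{\frac1N\sum_n\re(1-G_n):\
G_n\in B_A,\ \|G_nb_n\|\le4\theta\Big\}$$
is convex and weak$^*$ compact. By Lemma \ref{weight},
$\min_{\mathcal C}\varphi\le39\theta$ for all states $\varphi=\tau(w\,\cdot\,)$
with $w\in M$ positive and invertible. By norm density the same is true for all
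normal states. The minimax theorem provides an element of $\mathcal C$ which is
at most $39\theta$. Let $G_n$ be the corresponding contractions.

Doing the same in $A^\dagger$ and taking adjoints, we find $G_n'\in B_A$ with
$\|b_nG_n'\|\le4\theta$ and $\frac1N\sum\re(1-G_n')\le39\theta$. Put
$g_n=G_n'G_n$. By \eqref{subadd},
$\re(1-g_n)\le2\re(1-G_n')+2\re(1-G_n)$. So the $g_n$ have the required
properties with $\eps=156\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}\,(ii)--(iv)]
If $A$ has the cut-off property, then so do its second and fourth duals, by
Lemma \ref{bidual}. Hence $A^*$ and $A^{***}$ belong to $\LL$ by Proposition
\ref{predual}. In view of Proposition \ref{subdiag}, this proves (ii).

For (iii) we check the cut-off property of a nest algebra $A\subset B(H)$. Let
$N\ge N(\eps)$ be as in Proposition \ref{subdiag}, and let $b_1,\dots,b_N$ be
given. For a finite subchain $\mathcal F$ and a finite set $F\subset H$ choose
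a nonzero finite rank projection $e$ which fixes $F$ and commutes with the
projections onto the members of $\mathcal F$. The operators in $eB(H)e$ leaving
these members invariant form a block triangular matrix algebra. Choose in it
contractions $g_n$ for the elements $eb_ne$. As $(\mathcal F,F)$ increases,
$e\to1$ strong$^*$. Every weak$^*$ cluster point of the net of tuples $(g_n)$
lies in $(B_A)^N$, and it has the required properties by \eqref{limits}.

For (iv), the F. and M. Riesz theorem shows that $X^*$ is the $\ell^1$-sum of
$L^1/H^1_0$ and the space of singular measures on $\mathbb T$. So $X^{**}$ is
isometric to $A=H^\infty\oplus_\infty M_0$, where $M_0$ is a commutative von
Neumann algebra. The inclusion $M_0\subset M_0$ has the cut-off property: take
$g_n=1_{[0,\eps]}(b_n)$ and $N\ge\eps^{-2}$. Hence so does
$A\subset L^\infty(\mathbb T)\oplus_\infty M_0$, and $X^{***}=A^*\in\LL$.
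\end{proof}

\section{Relationship to the quantitative Grothendieck property}\label{groth}

For a bounded sequence $(\phi_n)$ in $X^*$ put
$$\delta(\phi_n)=\sup_{z\in B_{X^{**}}}\ca\big((z(\phi_n))\big),\qquad
\delta_{w^*}(\phi_n)=\sup_{x\in B_X}\ca\big((\phi_n(x))\big).$$
The space $X$ is \emph{$1$-Grothendieck} if these two numbers always agree.
Bendov\'a \cite{ben} proved this for $\ell^\infty$ and for $L^\infty(\mu)$ with
$\mu$ $\sigma$-finite, and Lechner \cite{lec} for further $C(K)$ spaces. For
von Neumann algebras, Kruli\v sov\'a \cite[Section 5]{kr2} estimated
$\wck(\{\phi_n\})$ by $\frac\pi2\delta_{w^*}(\phi_n)$, and left open whether an
estimate of that kind implies one for $\delta(\phi_n)$. We combine Lemma
\ref{step} with the classical use of Rosenthal's lemma.

\begin{theorem}
Let $X$ be $1$-complemented in $X^{**}$, for example a dual space. If $X^{***}$
is L-embedded, then $X$ is $1$-Grothendieck.
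\end{theorem}

\begin{proof}
Let $a<\delta(\phi_n)$ and $\eps>0$. There are $z\in B_{X^{**}}$ and indices
$n_k,m_k\to\infty$ such that $\psi_k=\phi_{n_k}-\phi_{m_k}$ satisfy
$\re z(\psi_k)>a$. Let $\Psi\in X^{***}$ be a weak$^*$ cluster point of
$(\psi_k)$, and put $\psi=P\Psi$ and $\Phi=\Psi-\psi$. Then
$\|\psi\|+\|\Phi\|\ge a$. Choose $y_0\in U_X$ with
$\re\psi(y_0)>\|\psi\|-\eps$, and let
$$D=\{0,1\},\qquad c=\|\Phi\|-\re\Phi(y_0)-\eps.$$
The set $\{y_0\}$ is extendable: take $w=u-y_0$, where $u\in U_{X^{**}}$ and
$\re\Phi(u)>\|\Phi\|-\eps$. For every $l$ the weak$^*$ closure of
$\{\psi_k-\psi:\ k>l,\ |(\psi_k-\Psi)(y_0)|<\eps\}$ contains $\Phi$. So Lemma
\ref{step} yields $y_1,y_2,\ldots\in X$ and $k_1<k_2<\cdots$ such that
$$\re(\psi_{k_j}-\psi)(y_j)>c,\qquad|(\psi_{k_j}-\Psi)(y_0)|<\eps,\qquad
\Big\|y_0+\sum_{i\in A}y_i\Big\|<1$$
for all $j\in\N$ and all finite $A\subset\N$. The series $\sum y_j$ is wuC.
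Hence $\psi(y_j)\to0$ and
$$\liminf_j\re\psi_{k_j}(y_0+y_j)\ge\re\Psi(y_0)-\eps+c\ge a-3\eps.$$

Fix a contractive projection of $X^{**}$ onto $X$. For $A\subset\N$ let $y_A$
be the image of the weak$^*$ sum $\sum_{j\in A}y_j$ under this projection. Then
$y_0+y_A\in B_X$. Rosenthal's lemma, applied to $\mu_j(A)=\psi_{k_j}(y_A)$,
gives an infinite set $A$ with $|\psi_{k_j}(y_A-y_j)|<\eps$ for $j\in A$.
Therefore
\[
\delta_{w^*}(\phi_n)\ge\limsup_k\re\psi_k(y_0+y_A)\ge a-4\eps.\qedhere
\]
\end{proof}

\begin{corollary}
Von Neumann algebras, $JBW^*$-triples, $H^\infty$, finite subdiagonal algebras
and nest algebras are $1$-Grothendieck.
\end{corollary}

\section{Examples separating the versions of the property (V)}\label{examples}

\subsection{An L-embedded dual is not enough}

\begin{proposition}\label{schreier}
There is a Banach space without the property (V) whose dual is isometric to an
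$\ell^1$-sum of finite-dimensional spaces, and hence is L-embedded.
\end{proposition}

\begin{proof}
Let $\Sc$ be the Schreier family, which consists of $\emptyset$ and the finite
sets $F\subset\N$ with $|F|\le\min F$. It is a countable compact subset of
$\{0,1\}^{\N}$, closed under taking subsets. For a scalar function $z$ on $\Sc$
with $z(\emptyset)=0$ put
$$\sigma_G(z)=\sum_{m\in G}|z(G\cap[m,\infty))|,\qquad
\|z\|=\sup_{G\in\Sc}\sigma_G(z)\ge\|z\|_\infty,$$
and let $Z=\{z:\|z\|<\infty\}$. All sets occurring in $\sigma_G$ have the same
maximum. So $Z$ is the $\ell^\infty$-sum of the finite-dimensional spaces $E_n$
of functions supported by $\{F:\max F=n\}$. It is the dual of
$Y=(\bigoplus E_n^*)_{\ell^1}$ under the absolutely convergent pairing
$\sum_{F\ne\emptyset}y(F)z(F)$. Put $(\Pi_kz)(F)=z(F\cap[1,k])$. Then
$\sigma_G(\Pi_kz)=\sigma_{G\cap[1,k]}(z)$, so $\Pi_k$ is a contraction on $Z$.
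Let $X$ be the closure of $\bigcup_k\Pi_kZ$. Its elements are continuous on
$\Sc$.

We show that $X^*=Y$ isometrically. For functions supported by the clopen set
$\Sc_m=\{F:\min F=m\}$ our norm is the supremum norm, and the spaces $C(\Sc_m)$
span a dense subspace of $X$. So each $\psi\in X^*$ is represented on that
subspace by a unique function $y$ which is summable on every $\Sc_m$. If $z$ is
finitely supported, then $\Pi_kz\to z$ pointwise and boundedly, with supports
in a fixed finite union of the sets $\Sc_m$. Hence
$|\sum y(F)z(F)|\le\|\psi\|\|z\|$. Thus $y\in Y$ and $\|y\|\le\|\psi\|$, and
the reverse inequality is clear.

The functionals $\phi_m(x)=x(\{m\})$ are unit vectors in the distinct summands
$E_m^*$. So $K=\{\phi_m:m\in\N\}$ is not relatively weakly compact. We claim
that $\eta(K)=0$. Otherwise, admissible sequences being weakly null, there are
$c>0$, an admissible $(x_i)$ in $X$ and $m_1<m_2<\cdots$ with
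$|x_i(\{m_i\})|>2c$. Fix an integer $N>1/c$. We may assume that $m_1\ge N$.
Suppose that $u$ is a signed sum of $n<N$ distinct vectors $x_i$, and that $G$
is the set of the corresponding $m_i$. For large $i$ put
$G'=G\cup\{m_i\}\in\Sc$. Averaging over the two signs and using the continuity
of $u$, we obtain
$$\max_\pm\sigma_{G'}(u\pm x_i)
\ge\sum_{m\in G}|u(G'\cap[m,\infty))|+|x_i(\{m_i\})|>\sigma_G(u)+c.$$
Starting from $u=0$, after $N$ steps we reach a signed sum of norm greater than
$Nc>1$. This contradicts admissibility.
\end{proof}

\subsection{Two questions of Kruli\v sov\'a}

The next two propositions answer \cite[Questions 4.4 and 4.5]{kr}. The first
also shows that $\wk$ cannot be replaced by $\omega$ in Theorem \ref{main},
even up to a universal constant. Like the examples in \cite{at,ben}, they use
sums of progressively worse renormings of a fixed space.

\begin{proposition}
For $k\in\N$ let $X_k$ be $c_0$ with the equivalent norm whose dual norm is
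$\frac1k\|\cdot\|_1+\|\cdot\|_2$, and let $K_k\subset X_k^*$ be the set of
coordinate functionals. Then $X_k^{***}$ is L-embedded, $\eta(K_k)\le1/k$ and
$\omega(K_k)\ge1$. The space $X=(\bigoplus X_k)_{c_0}$ has \q{V} but not
\qos{V}.
\end{proposition}

\begin{proof}
Let $J\colon\ell^1\to\ell^2$ be the inclusion. The norm of
$X_k^{***}=\ell^1\oplus c_0^\perp$ is $\frac1k\|\Phi\|+\|J^{**}\Phi\|_2$, and
$J^{**}$ vanishes on $c_0^\perp$. So $X_k^{***}$ is the $\ell^1$-sum of $X_k^*$
and an $L^1$ space. Hence $X_k^*$ is L-embedded, and then so is $X_k^{***}$.
The weak$^*$ cluster points of the coordinate functionals lie in $c_0^\perp$
and have norm $1/k$, so $\eta(K_k)\le\wk(K_k)\le1/k$. Weakly compact subsets of
$\ell^1$ are norm compact, so $\omega(K_k)\ge1$. These estimates persist in
$X^*$, where $X_k^*$ is $1$-complemented. Thus $X$ fails \qos{V}.

The space $X$ has a shrinking $1$-unconditional basis. Let $K\subset X^*$ be
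bounded with $\wck(K)>c>0$. Take a sequence $(\phi_n)$ in $K$ witnessing this.
Passing to subsequences, we may assume that $\phi_n\to\phi$ in $\sigma(X^*,X)$,
that $|w(\phi_n-\phi)|>c$ for some $w\in B_{X^{**}}$, and that
$\|(I-P_n^*)(\phi_n-\phi)\|\to0$, where the $P_n$ are basis projections onto
disjoint finite sets of coordinates. The vectors $P_n^{**}w\in X$ form an
admissible sequence, and they show that $\eta(K)=\eta(K-\phi)\ge c$. Hence
$\gamma(K)\le2\wck(K)\le2\eta(K)$.
\end{proof}

\begin{proposition}
There is a separable Banach space with the property (V) which fails \q{V}.
\end{proposition}

\begin{proof}
Let $X_k$ be $c_0$ with the James-type norm
$$\|x\|_k=\sup_{p_0<\dots<p_k}\sum_{j=1}^k|x(p_j)-x(p_{j-1})|,$$
which lies between $\|x\|_\infty$ and $2k\|x\|_\infty$. Put
$X=(\bigoplus X_k)_{c_0}$, and let $P_k$ be the projection onto the first $k$
summands. Let $T$ be an unconditionally converging operator on $X$. Each $TP_k$
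is weakly compact, because $P_kX$ is isomorphic to $c_0$. Moreover
$\|T-TP_k\|\to0$. Otherwise $T$ would be bounded away from zero on a sequence
of unit vectors supported by disjoint sets of summands, and such a sequence is
admissible. So $T$ is weakly compact, and $X$ has (V).

Let $K_k\subset X_k^*\subset X^*$ be the set of coordinate functionals of
$X_k$. The vectors $e_1+\dots+e_m$ have norm one in $X_k$, so
$\gamma(K_k)\ge1$. Let $0<\eps<c<\eta(K_k)$. Lemma \ref{diag}, followed by the
projection onto $X_k$, gives an admissible tuple $x_0,\dots,x_k$ in $X_k$ and
indices $p_j$ with $x_j(p_j)>c$ and $\sum_{i\ne j}|x_i(p_j)|<\eps$. The $p_j$
are then distinct, and we may assume that they increase. Thus
$$1\ge\Big\|\sum_{j=0}^k(-1)^jx_j\Big\|_k\ge2k(c-\eps).$$
Hence $\eta(K_k)\le1/(2k)$, and $X$ fails \q{V}.
\end{proof}

Proposition \ref{schreier} leaves one natural case undecided.

\begin{question}
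Let $X$ be a dual Banach space such that $X^*$ is L-embedded. Must $X$ have the
property (V)?
\end{question}

\begin{thebibliography}{99}

\bibitem{ac} C. Angosto and B. Cascales, Measures of weak noncompactness in
Banach spaces, \emph{Topology Appl.} 156 (2009), 1412--1421.

\bibitem{arv} W. B. Arveson, Analyticity in operator algebras,
\emph{Amer. J. Math.} 89 (1967), 578--642.

\bibitem{at} K. Astala and H.-O. Tylli, Seminorms related to weak compactness
and to Tauberian operators, \emph{Math. Proc. Cambridge Philos. Soc.} 107
(1990), 367--375.

\bibitem{bt} T. Barton and R. M. Timoney, Weak$^*$-continuity of Jordan triple
products and its applications, \emph{Math. Scand.} 59 (1986), 177--191.

\bibitem{ben} H. Bendov\'a, Quantitative Grothendieck property,
arXiv:1309.4684.

\bibitem{b1} J. Bourgain, $H^\infty$ is a Grothendieck space,
\emph{Studia Math.} 75 (1983), 193--216.

\bibitem{b2} J. Bourgain, New Banach space properties of the disc algebra and
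$H^\infty$, \emph{Acta Math.} 152 (1984), 1--48.

\bibitem{cm} C.-H. Chu and P. Mellon, $JB^*$-triples have Pe\l czy\'nski's
property V, \emph{Manuscripta Math.} 93 (1997), 337--347.

\bibitem{del} F. Delbaen, Weakly compact operators on the disc algebra,
\emph{J. Algebra} 45 (1977), 284--294.

\bibitem{du} J. Diestel and J. J. Uhl, \emph{Vector Measures},
Amer. Math. Soc., 1977.

\bibitem{exel} R. Exel, Maximal subdiagonal algebras, \emph{Amer. J. Math.} 110
(1988), 775--782.

\bibitem{hkpp} J. Hamhalter, O. F. K. Kalenda, A. M. Peralta and H. Pfitzner,
Measures of weak non-compactness in preduals of von Neumann algebras and
$JBW^*$-triples, \emph{J. Funct. Anal.} 278 (2020); arXiv:1901.08056.

\bibitem{hww} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach
Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{hav} V. P. Havin, Weak completeness of the space $L^1/H^1_0$,
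\emph{Vestnik Leningrad. Univ.} 13 (1973), 77--81.

\bibitem{jz} W. B. Johnson and M. Zippin, Separable $L_1$ preduals are
quotients of $C(\Delta)$, \emph{Israel J. Math.} 16 (1973), 198--202.

\bibitem{kis} S. V. Kislyakov, On the conditions of Dunford--Pettis,
Pe\l czy\'nski and Grothendieck, \emph{Dokl. Akad. Nauk SSSR} 225 (1975),
1252--1255.

\bibitem{kr} H. Kruli\v sov\'a, Quantification of Pe\l czy\'nski's property
(V), arXiv:1509.06610.

\bibitem{kr2} H. Kruli\v sov\'a, $C^*$-algebras have a quantitative version of
Pe\l czy\'nski's property (V), arXiv:1605.04900.

\bibitem{lec} J. Lechner, $1$-Grothendieck $C(K)$ spaces, arXiv:1511.02202.

\bibitem{llwz} H. Li, S. Luo, L. Wu and D. Zhou, Uniformly convex stalks and
Kucher's $\ell_\infty(E)$ problem, arXiv:2610.11180.

\bibitem{lcc} L. Li, D. Chen and J. A. Ch\'avez-Dom\'inguez, Pe\l czy\'nski's
property (V$^*$) of order $p$ and its quantification, arXiv:1607.02163.

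\bibitem{pel} A. Pe\l czy\'nski, Banach spaces on which every unconditionally
converging operator is weakly compact, \emph{Bull. Acad. Polon. Sci.} 10
(1962), 641--648.

\bibitem{pf93} H. Pfitzner, L-summands in their biduals have Pe\l czy\'nski's
property (V$^*$), \emph{Studia Math.} 104 (1993), 91--98.

\bibitem{pf94} H. Pfitzner, Weak compactness in the dual of a $C^*$-algebra is
determined commutatively, \emph{Math. Ann.} 298 (1994), 349--371.

\bibitem{tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer,
1979.

\bibitem{u1} Y. Ueda, On peak phenomena for non-commutative $H^\infty$,
\emph{Math. Ann.} 343 (2009), 421--429.

\bibitem{u2} Y. Ueda, On the predual of non-commutative $H^\infty$,
arXiv:1002.3672.

\end{thebibliography}

\end{document}
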